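\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\CS}{CS}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ex}[1]{^{\langle #1\rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Galois groups determined by local data]{Quotients of absolute Galois groups of number fields which are determined by local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

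\keywords{absolute Galois group, descending central sequence, Neukirch--Uchida theorem, Witt equivalence}
\subjclass[2020]{Primary 11R32; Secondary 11R34, 12G05}

\begin{abstract}
For a number field $K$ we show that the maximal pro-supersolvable quotient of exponent $m$ of $G_K$ is determined by a cyclotomic subfield of $K$ and the completions of $K$ above $m$ and $\infty$. In particular, the number fields of a given degree fall into finitely many classes, on each of which all quotients of the descending $q$-central sequence are constant. This extends the finiteness theorem for Witt rings of number fields to every level of the sequence, and rules out a Neukirch--Uchida theorem for any nilpotent or supersolvable quotient of finite exponent.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Neukirch and Uchida \cite[Ch.\ XII]{NSW}, a number field $K$ is determined by its absolute Galois group $G_K$. A central problem in anabelian geometry is to decide how much of $G_K$ is needed for this. The maximal $3$-step solvable quotient suffices \cite{ST}, and so does the maximal pro-$\ell$-by-cyclotomic quotient \cite{KS}. These quotients have infinite exponent. The most familiar quotients of finite exponent are the groups $G^{[n,q]}=G/G^{(n,q)}$, where $q$ is a prime power and
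\[
G^{(1,q)}=G,\qquad G^{(n+1,q)}=(G^{(n,q)})^q[G^{(n,q)},G].
\]
Chebolu, Efrat and Min\'a\v c \cite{CEM} proved that, for a field containing the $q$th roots of unity, $G^{[3,q]}$ can be rebuilt from Galois cohomology in degrees $1$ and $2$. For $q=2$ this group is determined by the Witt ring \cite{MS}, and the number fields of a given degree have only finitely many Witt rings \cite{Car,PSCL,Szy}. It has remained open how much of a number field is recorded at the deeper levels, and whether some level determines it, at least up to finitely many possibilities.

In this paper we settle this question. We show that going down the sequence never reveals more than a fixed, finite collection of local data.

To state the results, let $G\ex m$ be the inverse limit of the finite supersolvable quotients of $G$ of exponent dividing $m$. For a prime power $m$ this is the maximal pro-nilpotent quotient of exponent dividing $m$. Thus $G\ex{q^{n-1}}$ determines $G^{[n,q]}$. The quotients in the Zassenhaus and Frattini series are covered in the same way. Fix a finite nonempty set $\Pi$ of primes. A \textbf{$\Pi$-number} is a positive integer whose prime factors lie in $\Pi$. Let $\mu$ be the group of roots of unity whose order is a $\Pi$-number.

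\begin{thmA}
Let $K,K'$ be number fields with $K\cap\Q(\mu)=K'\cap\Q(\mu)=k$. Suppose that $K\otimes_kk_u\cong K'\otimes_kk_u$ as $k_u$-algebras for every place $u$ of $k$ which is archimedean or lies above $\Pi$. Then $G_K\ex m\cong G_{K'}\ex m$ for every $\Pi$-number $m$.
\end{thmA}

\begin{thmB}
\begin{enumerate}
\item[(a)] The number fields of a given degree fall into finitely many classes, such that fields in the same class have isomorphic groups $G_K\ex m$ for all $\Pi$-numbers $m$.
\item[(b)] For every number field $K\not\subseteq\Q(\mu)$ there are infinitely many number fields $K'$ of the same degree with $G_K\ex m\cong G_{K'}\ex m$ for all $\Pi$-numbers $m$.
\end{enumerate}
\end{thmB}

At an odd prime even the degree can be lost, and this allows us to treat all primes at once.

\begin{thmC}
Let $p$ be an odd prime, and suppose that all ramification indices of $K$ above $p$ are less than $p-1$. Then $G_K\ex m\cong G_\Q\ex m$ for every power $m$ of $p$.
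\end{thmC}

\begin{thmD}
Let $K,K'$ be imaginary quadratic fields whose discriminants are prime to $3$ and congruent to $5$ modulo $8$. Then for every $m\geq1$ the maximal pro-nilpotent quotients of $G_K$ and $G_{K'}$ of exponent dividing $m$ are isomorphic.
\end{thmD}

The closest earlier results stop at nilpotency class $2$. Perlis, Szymiczek, Conner and Litherland \cite{PSCL} constructed Witt equivalences by extending a correspondence between finite sets of places, allowing it to disregard ramification at some of them. Koymans and Pagano \cite{KP} used a back-and-forth argument to show that the fields $\Q(\sqrt{-d})$, $d=11,19,43,67,163$, have isomorphic $2$-step nilpotent Galois groups, with no bound on the exponent. Theorem D applies to these five fields. We borrow both of these devices. Pairs of fields with isomorphic nilpotent quotients have also been announced in \cite{GM}; we do not use this. Those pairs come from Gassmann triples and share a Galois closure, so that method yields neither an infinite family nor a finiteness theorem.

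As in \cite{CEM}, a layer of a Galois group is determined by the quotient above it together with a kernel of inflation in $H^2$. Over a number field this kernel can be computed locally. To proceed layer after layer we must also carry one global datum, which lives in $H^3$. It is the arithmetic Chern--Simons invariant of Kim \cite{Kim}, and it plays the part of the fundamental class in the work of Cochran--Gerges--Orr \cite{CGO} and Sawin--Wood \cite{SW} on $3$-manifolds. We lift from one layer to the next using auxiliary primes, as in the Scholz--Reichardt theorem \cite[\S2.1]{Ser}. The main point (\S\ref{sec:defect}) is that this invariant can then be corrected, because in finite exponent inertia and Frobenius at an auxiliary prime may be interchanged.

\section{Cohomological preliminaries}\label{sec:prelim}

Number fields are subfields of $\bar\Q$. Cochains are continuous, inhomogeneous and normalized. We write $\mu$ additively, and let $\chi\colon G_\Q\to\prod_{\ell\in\Pi}\Z_\ell^\times$ be the cyclotomic character. Until \S\ref{sec:abs} we fix $K,K',k$ as in Theorem A, and put
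\[
\Gamma=\chi(G_k)=\chi(G_K)=\chi(G_{K'}).
\]
We may replace $m$ in Theorem A by a multiple. We therefore assume that, for every $\ell\in\Pi$, both $\ell$ and the largest $\Pi$-number dividing $\ell-1$ divide $m$. Let $\calC$ be the class of finite supersolvable groups of exponent dividing $m$. It is closed under subgroups, quotients and finite products.

Set $\Delta=\Gamma/\Gamma^m$. For a profinite group $B$ with a homomorphism to $\Delta$ let $\hat B=B\times_\Delta\Gamma$. This group acts on $\mu$ through $\Gamma$, and contains $\Gamma^m$ as a central subgroup with quotient $B$. A homomorphism $\phi\colon G_K\to B$ over $\Delta$ gives $\hat\phi=(\phi,\chi)\colon G_K\to\hat B$.

\begin{lem}\label{hat}
\begin{enumerate}
\item[(a)] The subgroup of $\mu$ fixed by $\Gamma^m$ is a finite group $\mu_N$, and inflation gives $H^i(B,\mu_N)\cong H^i(\hat B,\mu)$ for all $i$.
\item[(b)] If $Q\in\calC$ and $\phi\colon G_K\to Q$ is an epimorphism over $\Delta$, then $\hat\phi$ is surjective.
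\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\ell\in\Pi$. By the choice of $m$, the $\ell$-Sylow subgroup of $\Gamma^m$ is an open torsion-free subgroup of $\Z_\ell^\times$'s pro-$\ell$ part, hence procyclic. If $\gamma$ generates it, then $\gamma-1$ is surjective on $\mu_{\ell^\infty}$ with finite kernel. Hence $H^0(\Gamma^m,\mu)$ is finite and $H^i(\Gamma^m,\mu)=0$ for $i>0$. Now use the Hochschild--Serre spectral sequence.

(b) The image is a fibre product of $Q$ and $\Gamma$ over a common quotient. That quotient has exponent dividing $m$, so it is a quotient of $\Delta$.
\end{proof}

Next let $G$ act on $\mu$, let $g\in G$ act trivially, and write ${}^gx=gxg^{-1}$. For a $3$-cochain $c$ put
\[
h_gc(x,y)=c(g,x,y)-c({}^gx,g,y)+c({}^gx,{}^gy,g).
\]
If $\beta$ is a $2$-cochain and $u(x)=\beta(g,x)-\beta({}^gx,g)$, then expanding $h_g(d\beta)$ gives
\begin{equation}\label{homotopy}
\beta({}^gx,{}^gy)=\beta(x,y)-h_g(d\beta)(x,y)-du(x,y).
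\end{equation}

Finally, let $Z$ be a normal subgroup of prime order $\ell\in\Pi$ in a profinite group $P$. Suppose that $P/Z$ acts on $\mu$, and put $Z^\vee=\Hom(Z,\mu)$. Call a $3$-cocycle $\omega$ on $P$ \textbf{reduced} if it depends on its last two arguments only modulo $Z$. In this case set $y_\omega(g_2,g_3)(z)=\omega(z,g_2,g_3)$.

\begin{lem}\label{reduced}
\begin{enumerate}
\item[(a)] Every class in $\Ker(H^3(P,\mu)\to H^3(Z,\mu))$ is represented by a reduced cocycle. The rule $\omega\mapsto y_\omega$ induces a homomorphism from this kernel to $H^2(P/Z,Z^\vee)$. Its kernel consists of the classes inflated from $P/Z$.
\item[(b)] Let $\omega$ be reduced, let $\psi\colon G\to P$ be a homomorphism, and let $t\in Z^1(G,Z)$. Then the homomorphism $t\psi$ satisfies
\[
(t\psi)^*\omega=\psi^*\omega+t\cup\psi^*y_\omega .
\]
\item[(c)] If $\omega$ is reduced and $z\in Z$, then $h_z\omega(x,y)=y_\omega(x,y)(z)$.
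\end{enumerate}
\end{lem}
\begin{proof}
(a) The reduced cocycles are the cocycles in the step $F^2$ of the filtration in \cite[Ch.\ II]{HS}, and $y_\omega$ represents the leading term in $E_2^{2,1}$, up to sign. As $\mu$ is divisible, $H^2(Z,\mu)=0$, so $E_2^{0,2}=E_2^{1,2}=0$. Hence the kernel of restriction is $F^2H^3$, and $F^2H^3/F^3H^3$ embeds in $E_2^{2,1}$.

(b) The identity $d\omega(g_1,z,g_2,g_3)=0$ reads
\[
\omega(g_1z,g_2,g_3)=\omega(g_1,g_2,g_3)+g_1\omega(z,g_2,g_3).
\]
Thus $\omega(zg_1,g_2,g_3)=\omega(g_1,g_2,g_3)+(g_1y_\omega(g_2,g_3))(z)$, as required.

(c) The last two terms of $h_z\omega$ vanish, since $\omega$ is reduced and normalized.
\end{proof}

\section{Local invariants}\label{sec:local}

We ignore complex places. A place is \textbf{special} if it is real or lies above $\Pi$, and is \textbf{tame} otherwise. A \textbf{marking} of a place $v$ of $K$ is a $K$-embedding $\bar\Q\to\bar K_v$. It gives a homomorphism $j_v$ from $G_v=\Gal(\bar K_v/K_v)$ to $G_K$, and the invariant map
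\[
\inv_v\colon H^2(G_v,\mu)\to\Q/\Z .
\]
We apply $\inv_v$ also to classes on quotients of $G_v$, by inflation. \textbf{Re-marking} $v$ by $g\in G_K$ replaces $j_v$ by $gj_vg^{-1}$. We do this only when $\chi(g)=1$, so $\inv_v$ is not affected.

Put $B_v=G_v\ex m$. A homomorphism $\phi\colon G_K\to Q$ with $Q\in\calC$ induces $\phi_v\colon B_v\to Q$. If $v'$ is a marked place of $K'$, we say that an isomorphism $\theta\colon B_v\to B_{v'}$ over $\Delta$ \textbf{preserves invariants} if $\inv_v\circ\,\theta^*=\inv_{v'}$ on $H^2(B_{v'},\mu_N)$. By Lemma \ref{hat}(a), the same then holds on $H^2(\hat B_{v'},\mu)$.

Let $v$ be tame, with residue field of order $q_v$. Modulo wild inertia, $G_v$ is generated by a Frobenius lift $\sigma_v$ and a generator $\tau_v$ of inertia, subject to $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$ \cite[\S7.5]{NSW}. Fix compatible primitive roots of unity $\zeta_n\in\mu$. Normalize $\tau_v$ so that it multiplies an $n$th root of a uniformizer by $\zeta_n$, for all $\Pi$-numbers $n$. We identify $\zeta_N$ with $1/N\in\Q/\Z$. Call $v$ \textbf{flat} if $\chi(\sigma_v)=q_v$ lies in the open subgroup
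\[
\Gamma_0=\{\gamma\in\Gamma^m\ |\ \gamma\equiv1\bmod mN\}.
\]

\begin{lem}\label{tame}
\begin{enumerate}
\item[(a)] Let $n$ be a $\Pi$-number divisible by $m$. Let $v,v'$ be tame places such that $q_v,q_{v'}$ agree in $\Delta$ and modulo $nN$. Then $\sigma_v\mapsto\sigma_{v'}$, $\tau_v\mapsto\tau_{v'}$ defines an isomorphism $G_v\ex n\to G_{v'}\ex n$ which respects the invariants of all classes with coefficients in $\mu_N$.
\item[(b)] If $v$ is flat, then $B_v\cong(\Z/m)^2$ with basis $\sigma_v,\tau_v$, and
\[
\inv_v(\eta)=\pm\bigl(\eta(\sigma_v,\tau_v)-\eta(\tau_v,\sigma_v)\bigr)\qquad(\eta\in Z^2(B_v,\mu_N)),
\]
with a sign independent of $v$. Hence every isomorphism of determinant $1$ between the groups $B_v,B_{v'}$ of two flat places preserves invariants.
\end{enumerate}
\end{lem}
\begin{proof}
The presentation shows that $G_v\ex n$ depends only on $q_v$ modulo $n$. A cocycle $\eta$ on it defines an extension by $\mu_N$, of exponent dividing $nN$. Lift $\sigma_v,\tau_v$ to this extension and put
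\[
r(\eta)=\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-q_v}\in\mu_N .
\]
This is independent of the lifts, and is an additive function of the class of $\eta$ in the cyclic group $H^2(G_v,\mu_N)$. That group is generated by the cup product of the unramified character $\sigma_v\mapsto1$ with the Kummer class of a uniformizer. This generator has invariant $\pm1/N$, and its value of $r$ is $q_v\zeta_N$. So $r(\eta)=\pm q_v\inv_v(\eta)$ for all $\eta$. Since $r(\eta)$ depends on $q_v$ only modulo $nN$, we get (a). In (b), $r(\eta)$ is the commutator of the two lifts, and the commutator pairing is bilinear and alternating.
\end{proof}

Let $Z=\langle z\rangle$ have prime order $\ell\in\Pi$, and act trivially on $\mu$. Evaluation on the standard generator of $H_3(Z,\Z)$ gives an isomorphism
\[
\epsilon\colon H^3(Z,\mu)\to\mu_\ell,\qquad\epsilon(\omega)=\sum_{i=0}^{\ell-1}\omega(z,z^i,z).
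\]
The same formula shows that $H^3(Z,\mu_N)\to H^3(Z,\mu)$ is injective.

\begin{lem}\label{dehn}
Let $v$ be flat, and define $f\colon B_v\to Z$ by $f(\sigma_v)=z$, $f(\tau_v)=1$. Let $D$ be the automorphism of $B_v$ which fixes $\sigma_v$ and maps $\tau_v$ to $\tau_v\sigma_v^\ell$. Suppose that $\omega\in Z^3(Z,\mu_N)$ and $f^*\omega=d\eta$ with $\eta\in C^2(B_v,\mu_N)$. Then $D^*\eta-\eta$ is a cocycle with invariant $\pm\epsilon(\omega)$.
\end{lem}
\begin{proof}
It is a cocycle because $fD=f$. Write $\sigma,\tau$ for $\sigma_v,\tau_v$, and let $u(x)=\eta(\sigma,x)-\eta(x,\sigma)$. By Lemma \ref{tame}(b), the invariant is $\pm(u(\tau\sigma^\ell)-u(\tau))$. As $B_v$ is abelian, (\ref{homotopy}) gives
\[
u(xy)-u(x)-u(y)=h_\sigma(f^*\omega)(x,y).
\]
The right-hand side is $0$ for $x=\tau$, and is $\omega(z,z^i,z)$ for $(x,y)=(\sigma^i,\sigma)$. Since $u(\sigma)=0$, we obtain $u(\tau\sigma^\ell)-u(\tau)=u(\sigma^\ell)=\epsilon(\omega)$.
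\end{proof}

\section{Duality}\label{sec:duality}

Let $\Sigma$ be a finite set of marked places of a number field $F$, containing the special ones. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. Let $Z$ be a Galois module of prime order $\ell\in\Pi$. We use the following facts.

\begin{enumerate}
\item[(D1)] A class in $H^2(G_F,Z)$ which is trivial at all places is trivial.
\item[(D2)] If $Z$ is a $G_\Sigma$-module, then $H^1(G_\Sigma,Z)$ and $H^1(G_\Sigma,Z^\vee)$ are finite. Their images in $\bigoplus_{v\in\Sigma}H^1(G_v,Z)$ and $\bigoplus_{v\in\Sigma}H^1(G_v,Z^\vee)$ are exact annihilators of each other under local Tate duality.
\item[(D3)] $H^3(G_\Sigma,\mu)=0$.
\item[(D4)] For $x\in G_F$ and an open normal subgroup $H$, there are infinitely many tame marked places with $j_v(\sigma_v)\in xH$ at which $G_F/H$ is unramified.
\end{enumerate}

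For (D1), restrict to an extension of degree prime to $\ell$ over which $Z\cong\mu_\ell$, and apply the Hasse principle for the Brauer group. (D2) is part of the Poitou--Tate theorem \cite[(8.6.10)]{NSW}. The same theorem identifies $H^3(G_\Sigma,\mu)$ with the sum of the groups $H^3(G_v,\mu)$ over the real places, and these vanish as $\mu$ is divisible. (D4) is Chebotarev's theorem.

Let $c\in Z^3(G_\Sigma,\mu)$, and let $\eta=(\eta_v)_{v\in\Sigma}$ be cochains on the groups $G_v$ with $d\eta_v=j_v^*c$. Write $c=d\beta$ and, following \cite{Kim}, put
\[
\CS_\Sigma(c,\eta)=\sum_{v\in\Sigma}\inv_v(j_v^*\beta-\eta_v).
\]
By the reciprocity law this does not depend on $\beta$.

Call a local cochain \textbf{unramified} if it is inflated from the unramified quotient $\hat\Z$. Since $H^2(\hat\Z,\mu)=0$, the value of $\CS$ does not change when we add to $\Sigma$ a tame place with an unramified $\eta_v$.

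Suppose that re-marking $v$ by $g$ leaves $j_v^*c$ unchanged, and keep the same $\eta_v$. By (\ref{homotopy}), this adds
\begin{equation}\label{remark}
-\inv_v(j_v^*h_gc)
\end{equation}
to $\CS_\Sigma(c,\eta)$. This term is zero if $c$ is inflated from a quotient in which $g$ is trivial.

\section{Matchings}\label{sec:match}

\begin{defin}
A \textbf{prematching} on a group $Q\in\calC$ over $\Delta$ consists of:
\begin{enumerate}
\item[(i)] epimorphisms $\phi\colon G_K\to Q$ and $\phi'\colon G_{K'}\to Q$ over $\Delta$;
\item[(ii)] finite sets $S,S'$ of marked places of $K,K'$, containing the special places and the places where $\phi$, respectively $\phi'$, ramifies, and a bijection $v\mapsto v'$ between them;
\item[(iii)] isomorphisms $\theta_v\colon B_v\to B_{v'}$ for $v\in S$, which preserve invariants and satisfy $\phi'_{v'}\theta_v=\phi_v$.
\end{enumerate}
\end{defin}

Given a prematching, let
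\[
\calK=\Ker\Bigl(H^3(\hat Q,\mu)\to\prod_{v\in S}H^3(\hat B_v,\mu)\Bigr).
\]
For a cocycle $\omega$ with class in $\calK$, choose $\eta_v\in C^2(\hat B_v,\mu)$ with $d\eta_v=\hat\phi_v^*\omega$. Let $\eta'=(\eta_{v'})$ be obtained by transport along the $\theta_v$. Pulling these cochains back to the local Galois groups, we set
\[
\delta(\omega)=\CS_S(\hat\phi^*\omega,\eta)-\CS_{S'}(\hat\phi'^*\omega,\eta').
\]
Since the $\theta_v$ preserve invariants, this is independent of $\eta$. It is additive and vanishes on coboundaries. We thus obtain a homomorphism $\delta\colon\calK\to\Q/\Z$, the \textbf{defect}. A \textbf{matching} is a prematching with zero defect.

These notions are symmetric in $K$ and $K'$. By Lemma \ref{hat}(a), we may compute $\delta$ using $\mu_N$-valued cochains on $Q$ and the $B_v$. By (\ref{remark}), re-marking a place of $S'$ by an element of $\Ker\hat\phi'$ changes neither the maps $\phi'_{v'}$ nor the defect.

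\begin{prop}\label{base}
There is a matching on $\Delta$.
\end{prop}
\begin{proof}
Let $\phi,\phi'$ be induced by $\chi$, and let $S,S'$ be the sets of special places. The hypothesis of Theorem A gives a bijection $v\mapsto v'$ and $k$-isomorphisms $K_v\cong K'_{v'}$. Use them to identify $\bar K_v$ with $\bar K'_{v'}$, and take $\theta_v$ to be the identity. The markings of $v$ and $v'$ agree on $k$, so $j_{v'}=g_vj_vg_v^{-1}$ for some $g_v\in G_k$. Since $\chi(G_{K'})=\chi(G_k)$, we may choose the marking of $v'$ so that $\chi(g_v)=1$. Then $\theta_v$ preserves invariants, and we have a prematching.

Let $\omega\in Z^3(\Gamma,\mu)$ have class in $\calK$. By (D3) for $k$, we have $\chi^*\omega=d\beta$ with a cochain $\beta$ on $G_k$ unramified outside the special places. We use the restrictions of $\beta$ for both $K$ and $K'$. Since $h_{g_v}(\chi^*\omega)=0$, (\ref{homotopy}) shows that $j_v^*\beta-j_{v'}^*\beta$ is a coboundary. Hence $\delta(\omega)=0$.
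\end{proof}

\begin{prop}\label{enlarge}
Every matching extends to one which contains a given tame marked place $v\notin S$. If $v$ is flat, then $v'$ may be taken flat.
\end{prop}
\begin{proof}
Consider the homomorphism $\prod_{\ell\in\Pi}\Z_\ell\to Q$ with $1\mapsto\phi(\sigma_v)$. Its source has cohomological dimension $1$, and $Z^3(Q,\mu_N)$ is finite. Hence there is a $\Pi$-number $n$, divisible by $m$, such that every $\omega\in Z^3(Q,\mu_N)$ pulls back to a coboundary $d\beta_\omega$ on $\Z/n$.

By Lemma \ref{hat}(b) and (D4), there is a tame marked place $v'\notin S'$ with $\phi'(\sigma_{v'})=\phi(\sigma_v)$ and $q_{v'}\equiv q_v\bmod nN$. It is flat if $v$ is. Lemma \ref{tame}(a) gives an isomorphism $G_v\ex n\cong G_{v'}\ex n$, and we let $\theta_v$ be the induced map. This gives a larger prematching.

Let $\omega\in Z^3(Q,\mu_N)$ be locally trivial on $S\cup\{v\}$, with $\phi_v^*\omega=d\eta_v$ on $B_v$. View $\beta_\omega$ as an unramified cochain. Adding $v$ increases the invariant for $K$ by $\inv_v(\beta_\omega-\eta_v)$. Adding $v'$ increases the invariant for $K'$ by the invariant of the corresponding cocycle on $G_{v'}\ex n$. These agree by Lemma \ref{tame}(a), so the defect remains zero.
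\end{proof}

\section{Lifting a matching}\label{sec:lift}

In this section and the next we prove:

\begin{thm}\label{step}
Suppose given a matching on $Q$ and an extension
\[
1\to Z\to E\to Q\to1,
\]
where $E\in\calC$ and $Z$ has prime order $\ell$. Let $\psi\colon G_K\to E$ be an epimorphism lifting $\phi$. Then there is a matching on $E$ whose epimorphisms are $\psi$ and a lift $\psi'$ of $\phi'$.
\end{thm}

Fix a generator $z_0$ of $Z$. By Lemma \ref{hat}(b), (D4) and Proposition \ref{enlarge}, we may assume that $\psi$ is unramified outside $S$. We may also assume that $S$ contains a flat place $v_0$, with $v_0'$ flat, such that $\psi$ is unramified at $v_0$ and $\psi(\sigma_{v_0})=z_0$.

\begin{prop}\label{lift}
After re-marking $S'$ by elements of $\Ker\hat\phi'$, there is an epimorphism $\psi'\colon G_{K'}\to E$ lifting $\phi'$ such that:
\begin{enumerate}
\item[(a)] $\psi'_{v'}\theta_v=\psi_v$ for all $v\in S$;
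\item[(b)] $\psi'$ is unramified outside $S'\sqcup T'$, where $T'$ is a finite set of flat places on which $\phi'$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a section $s\colon Q\to E$ with $s(1)=1$, and let $\alpha\in Z^2(Q,Z)$ be its factor set. The lifts of $\phi'$ are the maps $f\cdot s\phi'$, where $f$ is a $1$-cochain with $df=-\phi'^*\alpha$. The same description holds locally, and for $K$.

At $v'\in S'$ we have the local lift $\psi_v\theta_v^{-1}$. At every other place there is an unramified local lift. Denote the corresponding local cochains by $f_w$, where $w$ runs over the places of $K'$. By (D1) there is a global solution $f_0$. It is defined on $G_\Sigma$ for some $\Sigma\supseteq S'$. For $w\in\Sigma$ put $t_w=f_w-j_w^*f_0\in Z^1(G_w,Z)$.

We claim that every $a\in Z^1(\hat Q,Z^\vee)$ satisfies
\begin{equation}\label{orth}
\sum_{w\in\Sigma}\inv_w(t_w\cup a)=0 .
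\end{equation}
Indeed, the cocycle $\omega=\alpha\cup a$ on $\hat Q$ is trivialized on each $\hat B_v$, $v\in S$, by $\eta_v=-f_v\cup a$, where $f_v$ is the cochain of $\psi_v$. Over $K$ these trivializations come from the global cochain of $\psi$, so $\CS_S(\hat\phi^*\omega,\eta)=0$. As the defect is zero, the invariant for $K'$ is also $0$. We compute it with $\beta=-f_0\cup a$, using the unramified cochains $-f_w\cup a$ on $\Sigma\setminus S'$. The result is the left-hand side of (\ref{orth}).

Let $H=\hat\phi'^{-1}(\Gamma_0)$, where $\Gamma_0\leq\Gamma^m\leq\hat Q$. This open normal subgroup acts trivially on $Z^\vee$. By (D4), there is a finite set $T'$ of places outside $\Sigma$, with $j_w(G_w)\leq H$, such that every class in $H^1(G_\Sigma,Z^\vee)$ which is trivial on $T'$ restricts to zero on $H$. These places are flat, and $\phi'$ is trivial on them.

A class in $H^1(G_{\Sigma\cup T'},Z^\vee)$ which is trivial on $T'$ is unramified there. So it vanishes on $H$, and is inflated from $\hat Q$. By (\ref{orth}) and (D2), there is therefore a cocycle $t\in Z^1(G_{\Sigma\cup T'},Z)$ with $j_w^*t$ cohomologous to $t_w$ for all $w\in\Sigma$.

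Put $\psi'=(f_0+t)\cdot s\phi'$. At each $w\in\Sigma$ it is conjugate, by an element of $Z$, to the chosen local lift. This gives (b). The image of $\psi'_{v_0'}$ is $Z$, so $\psi'$ and $\hat\psi'$ are surjective. We can thus remove the conjugations at $S'$ by re-marking by elements $g$ with $\hat\psi'(g)\in Z$. This gives (a).
\end{proof}

We now pair the new ramified places of $K'$ with places of $K$ at which $\psi$ is unramified.

\begin{lem}\label{partner}
Let $w'$ be a flat place of $K'$ and $f\colon B_{w'}\to Z$ a homomorphism. There are infinitely many flat places $w\notin S$ of $K$ which admit an isomorphism $\theta_w\colon B_w\to B_{w'}$ preserving invariants and satisfying $f\theta_w=\psi_w$.
\end{lem}
\begin{proof}
By Lemma \ref{hat}(b) and (D4), we can take $w$ flat with $\psi(\sigma_w)=z_0$ if $f$ is nontrivial, and with $\psi(\sigma_w)=1$ otherwise. The group $\mathrm{SL}_2(\Z/m)$ acts transitively on the nontrivial homomorphisms $(\Z/m)^2\to Z$. Now apply Lemma \ref{tame}(b).
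\end{proof}

Choosing distinct partners for the places of $T'$, we obtain a prematching on $E$, with sets of places $S\sqcup T$ and $S'\sqcup T'$. From now on $\calK$ and $\delta$ refer to this prematching. Let $A$ be the group of classes in $H^3(\hat E,\mu)$ which are trivial on $Z$ and on all $\hat B_v$, $v\in S$. It is finite, by Lemma \ref{hat}(a).

\begin{lem}\label{formula}
One has $A=\Ker(\calK\to H^3(Z,\mu))$. Moreover, $\delta$ vanishes on the classes in $A$ which are inflated from $\hat Q$.
\end{lem}
\begin{proof}
Let $\omega$ have class in $A$. The group $H^3(Z\times\Gamma^m,\mu)\cong H^3(Z,\mu_N)$ injects into $H^3(Z,\mu)$. So $\omega=d\xi$ on $Z\times\Gamma^m$ for some cochain $\xi$. For $w\in T$ the image of $\hat B_w$ lies in $Z\times\Gamma^m$. Hence $[\omega]\in\calK$, and we may take $\eta_w=\hat\psi_w^*\xi$. This cochain is unramified, so
\begin{equation}\label{defect}
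\delta(\omega)=\CS_S(\hat\psi^*\omega,\eta)-\CS_{S'\cup T'}(\hat\psi'^*\omega,\eta'),
\end{equation}
where $\eta_{w'}=(\hat\psi'_{w'})^*\xi$ for $w'\in T'$. If $\omega$ is inflated from $\hat Q$, we may take $\xi$ inflated from $\Gamma^m$. Then the $\eta_{w'}$ are unramified too, and (\ref{defect}) is the defect of the given matching on $Q$.
\end{proof}

\section{Removing the defect}\label{sec:defect}

Put $Y=H^2(\hat Q,Z^\vee)$, a finite $\mathbb F_\ell$-vector space. By Lemmas \ref{reduced}(a) and \ref{formula}, there is a homomorphism $\lambda\colon Y\to\frac1\ell\Z/\Z$ such that
\[
\delta(\omega)=\lambda(y_\omega)
\]
for all reduced $\omega$ with class in $A$. Let $Y_0\leq Y$ consist of the classes whose pullback under $\hat\phi'$ is trivial at every place of $S'$. Let $A_0\leq A$ be its preimage.

We modify the prematching three times, making the defect vanish on $A_0$, then on $A$, and finally on $\calK$. The groups $A_0$ and $A$, and the first term of (\ref{defect}), stay the same throughout.

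\begin{prop}\label{twist}
After twisting $\psi'$, re-marking, and adding one pair of places to $T,T'$, we may assume that $\delta$ vanishes on $A_0$.
\end{prop}
\begin{proof}
Let $y_1,\ldots,y_r$ be cocycles representing a basis of $Y_0$. Their pullbacks to $G_{K'}$ are trivial at $S'$ and unramified elsewhere, hence locally trivial everywhere. By (D1), $\hat\phi'^*y_i=db_i$ for some $b_i\in C^1(G_{K'},Z^\vee)$. Choose $\Sigma\supseteq S'\cup T'$ such that all $b_i$ are defined on $G_\Sigma$.

For each class in $A_0$ fix a reduced representative $\omega$, and write
\[
y_\omega=\sum_ic_iy_i+d\nu,\qquad b=\sum_ic_ib_i+\hat\phi'^*\nu,
\]
so that $db=\hat\phi'^*y_\omega$. Also fix $\xi$ as in the proof of Lemma \ref{formula}. As $\omega$ vanishes identically on $Z$ and $H^2(Z,\mu)=0$, we may choose $\xi$ to vanish identically on $Z$. Take an open subgroup $U\leq\Gamma_0$ such that the finitely many cochains $y_i,\omega,\nu,\xi$ depend on their arguments only modulo $U$. Put $H=\hat\phi'^{-1}(U)$.

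\medskip

\emph{Choice of a place.} The restrictions $b_i|_H$ are homomorphisms. They are linearly independent modulo the restriction of $H^1(G_\Sigma,Z^\vee)$. Indeed, suppose that $b_0=\sum e_ib_i-a$ vanishes on $H$, where $a$ is a cocycle. Since $db_0(g,x)=0$ for $x\in H$, we get $b_0(gx)=b_0(g)$. So $b_0$ is a cochain on $\hat Q/U$ with coboundary $\sum e_iy_i$, and all $e_i$ are zero.

Fix an isomorphism $\iota\colon Z^\vee\to\frac1\ell\Z/\Z$ of groups. By this independence and (D4), there is a tame marked place $w'\notin\Sigma$, with $j_{w'}(G_{w'})\leq H$, such that all classes in $H^1(G_\Sigma,Z^\vee)$ are trivial at $w'$ and
\[
\iota(b_i(\sigma_{w'}))=-\lambda(y_i),\qquad i=1,\ldots,r .
\]
This place is flat, and $\phi'$ is trivial on it.

\medskip

\emph{Choice of a twist.} The image of $H^1(G_{\Sigma\cup\{w'\}},Z^\vee)$ in $H^1(G_{w'},Z^\vee)$ contains no nonzero unramified class. By (D2), its annihilator consists of the components at $w'$ of the classes in $H^1(G_{\Sigma\cup\{w'\}},Z)$ which are trivial on $\Sigma$. The unramified subgroups annihilate each other and are nonzero. So one of these classes is ramified at $w'$. Let $t$ be a cocycle representing it. Cup product with $t$ is nontrivial on the unramified characters of $G_{w'}$. After replacing $t$ by a multiple, we therefore have
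\begin{equation}\label{value}
\inv_{w'}(t\cup b_i)=\iota(b_i(\sigma_{w'}))=-\lambda(y_i).
\end{equation}

The inertia group at $w'$ lies in $\Ker\hat\psi'$, so $t$ maps $\Ker\hat\psi'$ onto $Z$. For $v\in\Sigma$ write $t(x)=xz_v-z_v$ on $j_v(G_v)$, and choose $g\in\Ker\hat\psi'$ with $t(g)=z_v$. Then $t(gxg^{-1})=0$ for $x\in j_v(G_v)$. Re-marking by $g$ changes neither $\psi'_v$ nor the defect. We may thus assume that $j_v^*t=0$ as a cochain for all $v\in\Sigma$.

Now replace $\psi'$ by $t\psi'$. The local maps on $\Sigma$ are unchanged, and in particular the new lift is surjective. Add $w'$ to $T'$, with a partner given by Lemma \ref{partner}.

\medskip

\emph{The new defect.} Write $\hat\psi'^*\omega=d\beta$ on $G_\Sigma$ for the old lift. By Lemma \ref{reduced}(b), the pullback of $\omega$ under the new lift is $d(\beta-t\cup b)$. We use the same trivializations on $\Sigma$ before and after the twist, taking them unramified outside $S'\cup T'$. As $j_v^*t=0$, the terms of $\CS$ at $v\in\Sigma$ do not change.

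At $w'$ both lifts take values in $Z\times U$. So the pullbacks of $\omega$, $\xi$ and $\nu$ vanish there, and $j_{w'}^*\beta$ is an unramified cocycle. The new term is therefore $-\inv_{w'}(t\cup b)$, which equals $\lambda(y_\omega)$ by (\ref{value}). By (\ref{defect}), the new defect of $\omega$ is $\lambda(y_\omega)-\lambda(y_\omega)=0$.
\end{proof}

\begin{prop}\label{drag}
After a further re-marking of $S'$, we may assume that $\delta$ vanishes on $A$.
\end{prop}
\begin{proof}
By Proposition \ref{twist}, we can now choose $\lambda$ to vanish on $Y_0$. Let $v'\in S'$, let $z\in Z$ be fixed by $G_{v'}$, and choose $g$ with $\hat\psi'(g)=z$. Re-marking $v'$ by $g$ leaves $\psi'_{v'}$ unchanged, so we still have a prematching. By (\ref{remark}) and Lemma \ref{reduced}(c), it adds
\[
\inv_{v'}\bigl(z\cup j_{v'}^*\hat\phi'^*y_\omega\bigr)
\]
to $\delta(\omega)$ for each reduced $\omega$ with class in $A$. As $v'$ and $z$ vary, these linear forms on $Y$ have common kernel $Y_0$, by local duality. So $-\lambda$ is a sum of such forms. We carry out the corresponding re-markings.
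\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{formula}, restriction to $Z$ followed by $\epsilon$ embeds $\calK/A$ in $\mu_\ell$. By Proposition \ref{drag}, $\delta$ is therefore a multiple of $\epsilon$ on $\calK$.

Apply Lemma \ref{dehn} to $f=\psi_{v_0}$, and replace $\theta_{v_0}$ by $\theta_{v_0}D^{-1}$. We have $\psi_{v_0}D=\psi_{v_0}$ and $\det D=1$, so this is again a prematching, with the same group $\calK$. Compute the defect with $\mu_N$-valued cochains. The cochain $\eta_{v_0'}$ changes by the transport of $D^*\eta_{v_0}-\eta_{v_0}$. Hence $\delta$ changes by $\pm\epsilon$, with a fixed sign. After at most $\ell-1$ such replacements the defect is zero.
\end{proof}

\section{Absolute Galois groups}\label{sec:abs}

\begin{proof}[Proof of Theorem A]
Let $(U_i)$ and $(U_i')$ be countable bases of open normal subgroups of $G_K\ex m$ and $G_{K'}\ex m$. Suppose that we have a matching $(\phi,\phi')$ on $Q$. The group $G_K\ex m/(U_i\cap\Ker\phi)$ is supersolvable, so its projection onto $Q$ is a composite of epimorphisms with kernels of prime order. Repeated use of Theorem \ref{step} gives a matching on this group which lifts $(\phi,\phi')$. By symmetry, we can do the same with $U_i'$ and $\phi'$.

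Start with Proposition \ref{base} and alternate between the two fields. We obtain an inverse system $(Q_i)$, and compatible epimorphisms from $G_K\ex m$ and from $G_{K'}\ex m$ onto the $Q_i$. On each side their kernels intersect trivially. So both groups are isomorphic to $\varprojlim Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) The field $\Q(\mu)$ has only finitely many subfields $k$ of bounded degree. Each $k_u$ has only finitely many \'etale algebras of bounded degree. Now apply Theorem A.

(b) Let $k=K\cap\Q(\mu)$, and let $f\in k[X]$ be the minimal polynomial of a primitive element of $K/k$. It has degree at least $2$. Let $\mathfrak q$ be a prime of $k$ not above $\Pi$. By weak approximation, there is a monic $f'$ of the same degree which is Eisenstein at $\mathfrak q$, and is close to $f$ at the archimedean places and the places above $\Pi$. Let $K'$ be generated over $k$ by a root of $f'$. By Krasner's lemma and its archimedean analogue, $K$ and $K'$ have the same local algebras at these places. Moreover $K'\cap\Q(\mu)=k$, since $\mathfrak q$ is totally ramified in $K'$ and unramified in $\Q(\mu)$. So Theorem A applies. Varying $\mathfrak q$ gives infinitely many fields, because each field ramifies at only finitely many primes.
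\end{proof}

\section{Nilpotent quotients}\label{sec:nilp}

When $\mu_p$ is absent there is no defect, and the construction needs no hypothesis on the degree.

\begin{proof}[Proof of Theorem C]
Take $\Pi=\{p\}$ and $K'=\Q$. The hypothesis holds for both fields. It implies that no $p$-adic completion contains $\mu_p$, so $H^2(G_v,\Z/p)=0$ at all special places. It also implies that both absolute Galois groups map onto the group $\Delta$ of the layer of degree $m$ in the cyclotomic $\Z_p$-extension of $\Q$. If $q_v\equiv1\bmod p$, then the image of $\sigma_v$ in $\Delta$ determines $q_v$ modulo $m$.

Consider pairs of epimorphisms $\phi,\phi'$ over $\Delta$ onto a $p$-group $Q$ of exponent dividing $m$, with the following data. There are finite sets $S,S'$ of tame marked places with $q_v\equiv1\bmod p$, containing all tame places where $\phi,\phi'$ ramify, a bijection between them, and isomorphisms $\theta_v\colon B_v\to B_{v'}$ with $\phi'_{v'}\theta_v=\phi_v$. We can start with $Q=\Delta$ and $S=S'=\emptyset$. As in \S\ref{sec:abs}, it suffices to lift such data along a central extension $1\to Z\to E\to Q\to1$, with $Z$ of order $p$, given an epimorphism $\psi\colon G_K\to E$ lifting $\phi$. The argument will be symmetric in the two fields.

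Adjoining $\mu_p$ is an extension of degree prime to $p$. So every element of $Q$, on either side, is the Frobenius of infinitely many places with $q_v\equiv1\bmod p$. The same holds for $E$ over $K$. By the presentation of $B_v$, we can therefore add to $S$ any tame place with $q_v\equiv1\bmod p$. Hence we may assume that $S$ contains all tame places ramified for $\psi$, and a place $v_0$ with $\psi_{v_0}(B_{v_0})=Z$.

Now follow the proof of Proposition \ref{lift}, choosing arbitrary local lifts at the special places. Let $L$ be the fixed field of $\Ker\phi'$, and take $H=G_{L(\mu_p)}$. The group $\Gal(L(\mu_p)/K')$ is the product of $Q$ and a group of order prime to $p$ which acts nontrivially on $\mu_p$. So $H^1(G_{K'}/H,Z^\vee)=0$, and there is no condition (\ref{orth}) to check. We obtain a surjective lift $\psi'$ with $\psi'_{v'}\theta_v=\psi_v$ on $S$. Its remaining tame ramification is at places $w'$ which split in $L(\mu_p)$. For these, $B_{w'}\cong(\Z/m)^2$ and $\psi'_{w'}$ takes values in $Z$. They have partners in $K$, chosen as in Lemma \ref{partner}.
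\end{proof}

\begin{proof}[Proof of Theorem D]
A pro-nilpotent group is the product of its Sylow subgroups, so we may take $m$ to be a power of a prime $p$. For odd $p$ apply Theorem C: the ramification indices are at most $2$, and equal $1$ when $p=3$. For $p=2$ apply Theorem A with $\Pi=\{2\}$. Here $k=\Q$, and both fields give $\mathbb C$ at infinity and the unramified quadratic extension of $\Q_2$ at $2$.
\end{proof}

\begin{rems}
1)\quad The isomorphisms we construct depend on $m$, and we do not claim that they can be chosen compatibly. In particular, we assert nothing about the isomorphism type of the maximal pro-$p$ quotient of $G_K$.

\medskip

2)\quad The bound on the exponent is used in Lemma \ref{partner}, where a ramified place of one field is paired with an unramified place of the other. The quotients of the ordinary descending central sequence of class at least $3$, with no bound on the exponent, are not covered by our results.

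\medskip

3)\quad Supersolvability is used to make $Z$ cyclic. This gives $H^2(Z,\mu)=0$, and makes the local images at the auxiliary places cyclic. We do not know whether Theorem A holds for the maximal prosolvable quotient of exponent $m$.
\end{rems}

\end{document}
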